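\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\AC}{\mathrm{AC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Artificial Currency and Separate Selling:\\
The Optimal Factor for Additive Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer allocates items to buyers with independent item signals and
maximizes consumer surplus when all payments are burnt. Cai, Li, and Wu
showed that the better of separate selling and an artificial-currency
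mechanism approximates the optimum within a factor of \(3\) for additive
buyers and \(3.80\) for submodular buyers. We determine the best factor for
additive buyers: it is \(2\). More precisely, optimal surplus is at most the
sum of what the two devices achieve on their own, and this inequality is
tight. For submodular buyers we obtain the factor \(2.6\). Both bounds use a
market in which credits buy the right to make reports to the optimal
mechanism. Up to an arbitrarily small loss, they can be made to hold at every
Bayes--Nash equilibrium, provided that a buyer who values nothing abstains.
With no such proviso, and with the original proportional credit mechanism, we
improve \(3.80\) to \(3.4+\varepsilon\).
\end{abstract}

\section{Introduction}
\label{sec:intro}

A university assigning course seats, or a charity distributing donated food,
has to find out who wants what without collecting revenue. It can make
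applicants wait or fill in forms. Such \emph{money burning} reveals how much
a good is wanted, but whatever the applicants spend is lost \citep{HR08}.
It can also hand out an \emph{artificial currency}. This wastes nothing and
reveals which goods an applicant prefers, but says nothing about the scale of
her values.

An optimal mechanism may combine the two kinds of screening in intricate
ways. \citet{CLW26} asked how much consumer surplus survives when the designer
must choose one: either she sells each item in its own money-burning auction,
or she uses artificial currency and no payments. Either choice alone can be
arbitrarily bad. They proved that the better one is within a factor of
\(3.80\) of the optimum for submodular buyers, and within \(3+\varepsilon\)
for additive buyers.

We settle the question for additive buyers and narrow it for submodular
buyers. Let \(\OPT\) be the optimal consumer surplus, and let \(\AC\) be the
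best surplus attainable with artificial currency. Let \(\SEP\) be the best
surplus from separate selling, and \(\SEP_1\) its version with at most one
sale per buyer.

\medskip
\noindent\textbf{Theorem} (informal)\textbf{.}
\emph{For additive buyers, \(\OPT\le\AC+\SEP\). The better of the two devices
is therefore a \(2\)-approximation, and no smaller factor is possible. For
submodular buyers, \(\OPT\le1.6\,\AC+\SEP_1\), which gives the factor
\(2.6\).}
\medskip

The currency mechanism behind these bounds depends on the prior and is more
elaborate than the proportional rule of \citet{CLW26}. Their guarantee holds
at every equilibrium. Ours can be given the same form, at an arbitrarily small
loss, with one qualification. A buyer whose signals are all zero is
indifferent among all outcomes, and we ask that she spend nothing. The
qualification is empty if that type has probability zero. For the
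proportional rule itself, under exactly the original hypotheses, we obtain the
factor \(3.4+\varepsilon\) for submodular buyers.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:main} states the
results, proves the lower bound, and derives the upper bounds from five
lemmas. Sections~\ref{sec:currency} and~\ref{sec:selling} prove those lemmas.
The appendices contain the elementary estimates and the implementation at
every equilibrium.

\subsection{Overview of the argument}

\paragraph{Weighting the types.}
Fix an optimal mechanism, and let \(u\) and \(w\) be a buyer's interim utility
and gross value in it. For any weight \(\mu\ge0\) on her types,
\[
 \E u\le\E[\mu w]+\E[(1-\mu)u].
\]
Artificial currency will pay for the first term and separate selling for the
second. The weight must be small on types that a fixed budget serves poorly,
but it must not stray too far from \(1\). We choose it from the prices of a
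market.

\paragraph{A market for reports.}
The buyer receives one credit and spends it on \emph{tickets}. A ticket
entitles her to make a particular report to the optimal mechanism, free of
payment. The supply of each ticket is the prior probability of that report.
At market-clearing prices her reports keep their prior distribution, so the
other buyers are unaffected.

\paragraph{Credits lose nothing for additive buyers.}
With additive values, the marginal value of a credit increases with the
buyer's signals at every level of spending. Harris's correlation inequality
then yields a weight of mean one for which \(\E[\mu w]\) is at most her
utility in the market. No constant factor is lost in this step.

\paragraph{Separate selling pays for the rest.}
We bound \(\E[(1-\mu)u]\) one level set of \(u\) at a time. The tool is an
isoperimetric inequality for the number of items whose removal takes the
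buyer out of the level set. The inequality controls the square root of this
number, so it also handles submodular buyers, for whom separate selling
collects only one item's surplus.

\subsection{Related literature}

\citet{HR08} characterize optimal money burning for single-parameter buyers.
Constant approximations to the multidimensional optimum are due to
\citet{GLT26} and \citet{CLW26}. For unit-demand buyers, the former give
polynomial-time mechanisms with factor \(5.67+\varepsilon\), and
\(2e/(e-1)\approx3.16\) for i.i.d.\ values. Both papers split expected utility
into the minimum of two independent draws and a remainder. Both charge the
remainder to the loss from zeroing one signal. We keep this last idea, and we
use the bounds of \citet{CLW26} that convert these losses into item auctions.
We make no computational claims.

Our market combines the pseudo-market of \citet{HZ79} with the
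distribution-preserving surrogate reports of \citet{HKM11} and \citet{BH11}.
The device that removes unwanted equilibria is that of \citet{AM92}. The
deviation used for the proportional rule goes back to \citet{BGM22}.

Isoperimetric inequalities for the square root of the number of pivotal
coordinates originate with \citet{Tal93}; see \citet{DIRX26} for the sharp
form on the uniform cube. We need a version for monotone functions under
arbitrary product measures, and we prove it by the induction of \citet{Bob97}.

The corresponding question for revenue compares separate selling and grand
bundling \citep{BILW20}. There the best constant is unknown; see
\citet{Huang26} for recent bounds. Our lower bound places two markets side by
side, as \citet{Rub16} does for revenue.

\section{Model}
\label{sec:model}

We use the model of \citet{CLW26}.

\subsection{Values and information}

There are \(n\) buyers and \(m\) items. Buyer \(i\) has type
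\(s_i=(s_{ij})_{j\in[m]}\) with law \(G_i\). All the signals \(s_{ij}\ge0\)
are independent and finitely supported. The type space \(\mathcal S_i\) is the
product of their supports, each enlarged to contain zero. A bundle \(A\) is
worth \(v_i(s_i,A)=f_i(s_{i,A},0_{-A})\). Here \(f_i\) is nondecreasing and
submodular on the lattice \(\mathcal S_i\), with \(f_i(0)=0\) and
\(v_i(s_i,\{j\})=s_{ij}\). Values are \emph{additive} if
\(f_i(s_i)=\sum_js_{ij}\). We call \(s_i=0\) the \emph{null type}.

\subsection{The benchmark}

A \emph{benchmark mechanism} is a randomized direct mechanism that assigns
disjoint bundles \(S_1,\dots,S_n\), charges nonnegative payments, and is
Bayesian incentive compatible (BIC) and interim individually rational on all
of \(\mathcal S_i\). A mechanism given on the support extends to the other
types by letting each take her best supported report or nothing. Write
\(x_{ij}(s_i)\), \(w_i(s_i)\), and \(u_i(s_i)\) for the interim allocation
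probability, gross value, and utility, so that \(0\le u_i\le w_i\). Consumer
surplus is \(\CS=\sum_i\E u_i\), and \(\OPT\) is its maximum.

\subsection{The two devices}

An \emph{item auction} is a deterministic, dominant-strategy incentive
compatible, ex-post individually rational single-item mechanism with
nonnegative payments. \(\SEP\) is the sum over items of the best consumer
surplus of an item auction. It is attained when values are additive. In
\emph{one-sale separate selling}, the item auctions make tentative offers, and
each buyer takes and pays for only her most profitable one. This is truthful
for submodular values, and \(\SEP_1\le\SEP\) denotes its best surplus.

An \emph{artificial-currency mechanism} gives buyer \(i\) a budget \(B_i\),
accepts bids \(b_i\in\R_+^m\) with \(\sum_jb_{ij}\le B_i\), and maps them to a
lottery over assignments with no payments. Let \(\AC\) be the largest consumer
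surplus of a benchmark mechanism with zero payments. By the revelation
principle, no equilibrium of an artificial-currency mechanism exceeds \(\AC\).
Theorem~\ref{thm:equilibria} gives the converse.

The \emph{proportional credit mechanism} has seeds \(h_j>0\) and awards item
\(j\) to buyer \(i\) with probability \((h_j/n+b_{ij})/(h_j+\sum_kb_{kj})\),
independently across items.

\section{The Approximation Guarantee}
\label{sec:main}

\subsection{Main results}

\begin{theorem}[Additive values]
\label{thm:additive}
If values are additive, then
\[
 \OPT\le\AC+\SEP\le2\max\{\AC,\SEP\}.
\]
\end{theorem}

\begin{theorem}[Submodular values]
\label{thm:submodular}
For submodular values,
\[
 \OPT\le\tfrac85\,\AC+\SEP_1\le2.6\max\{\AC,\SEP_1\}.
\]
\end{theorem}

Call a Bayes--Nash equilibrium \emph{admissible} if every null type of
positive probability bids zero. If no null type has positive probability,
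every equilibrium is admissible.

\begin{theorem}[Every equilibrium]
\label{thm:equilibria}
For every \(\varepsilon\in(0,1)\), some artificial-currency mechanism has an
admissible equilibrium and satisfies \(\CS\ge(1-\varepsilon)\AC\) at all of
its admissible equilibria.
\end{theorem}

Appendix~\ref{app:equilibria} proves this theorem. It turns the first two
results into the factors \(2+\varepsilon\) and \(2.6+\varepsilon\) at every
admissible equilibrium. The last result places no restriction on equilibria.

\begin{theorem}[Proportional credits]
\label{thm:proportional}
For submodular values and every \(\varepsilon\in(0,1)\), there is a
proportional credit mechanism such that, at every Bayes--Nash equilibrium,
\[
 (1-\varepsilon)\OPT\le\tfrac{12}5\,\CS+\SEP_1\le3.4\max\{\CS,\SEP_1\}.
\]
\end{theorem}

\subsection{The factor two cannot be improved}

\begin{proposition}
\label{prop:lower}
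For all \(\alpha,\beta,\varepsilon>0\), there is an additive instance with
\[
 \OPT\ge\alpha+\beta,\qquad
 \AC\le\alpha+\varepsilon\beta,\qquad
 \SEP\le\beta+\varepsilon\alpha.
\]
\end{proposition}

Thus neither coefficient in \(\OPT\le\AC+\SEP\) can be lowered. Taking
\(\alpha=\beta\) rules out every factor below \(2\), even if the designer may
select the equilibrium.

\begin{proof}
Examples~1 and~2 of \citet{CLW26} give two families of additive instances.
In the first, \(n=m=2^L\), values are i.i.d.\ on \(\{0,\dots,L\}\) with
\(\Prb(s_{ij}\ge k)=2^{-k}\), and \(\SEP/\OPT=O(1/L)\). In the second, each of
\(N\) buyers values a single item at \(N\) with probability \(1/N\) and at
\(1\) otherwise, and \(\AC/\OPT=O(1/N)\). Choose instances in which these
ratios are at most \(\varepsilon\), and rescale their optima to \(\alpha\) and
\(\beta\), respectively. Take their disjoint union, with zero values across
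the two markets.

Running both optimal mechanisms gives \(\alpha+\beta\). The quantity \(\SEP\)
adds across the markets, so it is at most \(\varepsilon\alpha+\beta\). A
payment-free BIC mechanism for the union induces one for each market, with the
same utilities: simulate the other market's buyers and discard its items.
Hence \(\AC\le\alpha+\varepsilon\beta\).
\end{proof}

\subsection{Proof architecture: weighted value and residual}

Fix an optimal benchmark mechanism. Define
\[
 \delta_{ij}(s_i)=u_i(s_i)-u_i(0,s_{i,-j}),
 \qquad
 T_i=\E\max_j\delta_{ij}^*,
\]
where the \(\delta_{ij}^*\) are independent and \(\delta_{ij}^*\) has the law
of \(\delta_{ij}(s_i)\). We use the following facts from \citet{CLW26}.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em,itemsep=1pt]
\item The utility \(u_i\) is coordinatewise nondecreasing on \(\mathcal S_i\),
 and \(\sum_j\delta_{ij}\le w_i\) (their Section~5).
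\item For additive values, \(\sum_{i,j}\E\delta_{ij}\le\SEP\) (their Lemma~8).
\item For submodular values, \(\sum_iT_i\le\SEP_1\) (their Lemma~9).
\item A proportional credit mechanism has an equilibrium. At any equilibrium,
 with interim utilities \(g_i\), each buyer with \(B_i>0\) has a function
 \(c_i(s_i)\ge0\) such that \(g_i\ge w_i/(1+c_i)\), and
 \(\sum_{i:B_i>0}B_i\E c_i\le\sum_iB_i+\sum_jh_j\) (their Lemmas~2 and~5, and
 the proof of their Lemma~6).
\end{enumerate}

The first three lemmas concern artificial currency. They use the concave
function
\[
 I(\pi)=\pi(1-\pi)(1+\pi/2)\qquad(0\le\pi\le1).
\]

\begin{lemma}[Ticket market]
\label{lem:market}
There are a payment-free BIC mechanism with interim utilities \(g_i\) and
functions \(c_i(s_i)\ge0\) with \(\E c_i=1\) such that
\(g_i\ge w_i\min\{1,1/c_i\}\) on the support.
\end{lemma}

\begin{lemma}[Weights for additive values]
\label{lem:weights}
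If values are additive, there are a payment-free BIC mechanism with interim
utilities \(g_i\) and weights \(\mu_i(s_i)\ge0\) such that
\(\E[\mu_iw_i]\le\E g_i\) and
\[
 \E[(1-\mu_i)\one_U]\le I(\Prb(U))\qquad\text{for every }U\subseteq\mathcal S_i.
\]
\end{lemma}

\begin{lemma}[Proportional budgets]
\label{lem:budgets}
Suppose \(\OPT>0\). There are budgets \(B_i\) and functions \(c_i^*(s_i)\ge0\)
with \(\E c_i^*\le1\) such that, for all seeds and at every equilibrium of the
proportional credit mechanism,
\[
 \CS\ge\sum_i\E\frac{w_i}{1+c_i^*}-\sum_jh_j.
\]
\end{lemma}

The other two lemmas concern separate selling. For a level \(\tau\ge0\), let
\[
 \pi_{i,\tau}=\Prb(u_i>\tau),\qquad
 P_{i,\tau}(s_i)=\#\{j:u_i(s_i)>\tau\ge u_i(0,s_{i,-j})\}.
\]
Thus \(P_{i,\tau}\) counts the items that are pivotal for exceeding \(\tau\),
and \(\int_0^\infty P_{i,\tau}\,d\tau=\sum_j\delta_{ij}\).

\begin{lemma}[Isoperimetry]
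\label{lem:iso}
For every \(i\) and \(\tau\), \(I(\pi_{i,\tau})\le\E\sqrt{P_{i,\tau}}\).
\end{lemma}

\begin{lemma}[One sale suffices]
\label{lem:one-sale}
Let \(c(s_i)\ge0\) satisfy \(\E c\le1\), and let \(\rho\) be either
\(\frac85\min\{1,1/c\}\) or \(\frac{12}{5(1+c)}\). Then
\(\E u_i\le\E[\rho w_i]+T_i\).
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:additive}, \ref{thm:submodular}, and~\ref{thm:proportional}]
For additive values, Lemmas~\ref{lem:weights} and~\ref{lem:iso} give
\[
 \E[(1-\mu_i)u_i]
 =\int_0^\infty\E[(1-\mu_i)\one_{\{u_i>\tau\}}]\,d\tau
 \le\int_0^\infty\E\sqrt{P_{i,\tau}}\,d\tau
 \le\sum_j\E\delta_{ij},
\]
since \(\sqrt P\le P\) for integers \(P\ge0\). Also
\(\E[\mu_iu_i]\le\E[\mu_iw_i]\le\E g_i\). Add the two bounds, sum over buyers,
and apply (F2). This proves Theorem~\ref{thm:additive}.

For submodular values, Lemmas~\ref{lem:market} and~\ref{lem:one-sale} give
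\(\E u_i\le\frac85\E g_i+T_i\). With (F3), this proves
Theorem~\ref{thm:submodular}.

Theorem~\ref{thm:proportional} is trivial if \(\OPT=0\). Otherwise,
Lemmas~\ref{lem:budgets} and~\ref{lem:one-sale} and (F3) give
\(\OPT\le\frac{12}5(\CS+\sum_jh_j)+\SEP_1\). Choose seeds of total mass
\(\frac5{12}\varepsilon\OPT\).
\end{proof}

\section{Artificial Currency and Weighted Value}
\label{sec:currency}

\subsection{A market for reports}
\label{sec:market}

Partition the items into \emph{blocks}. We use the single block \([m]\) for
Lemma~\ref{lem:market}, and \(m\) singleton blocks for
Lemma~\ref{lem:weights}. In both cases, the value of a bundle is the sum of
the values of its intersections with the blocks.

Fix a buyer and drop her index. For each block \(J\) and each supported type
\(t\), there is a ticket \((J,t)\) in supply \(G(t)\). Its value to type \(s\)
is the expected value of the items in \(J\) that the benchmark gives her when
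she reports \(t\) and the others report truthfully. A \emph{demand} is a
vector in
\[
 Y=\Bigl\{y\ge0:\sum_ty_{J,t}\le1\text{ for every block }J\Bigr\},
\]
and it is valued linearly. Prices lie in the simplex
\(\Delta=\{q\ge0:\sum_{J,t}q_{J,t}G(t)=1\}\).

\begin{proof}[Proof of Lemma~\ref{lem:market}]
The proof applies to either partition.

\emph{Step 1: clearing the market.} Let \(D_s(q)\) be the set of demands that
type \(s\) likes best among those with \(q\cdot y\le1\). It is nonempty and
convex. Its graph is closed by Berge's theorem, because \(y=0\) satisfies the
budget constraint strictly. Apply Kakutani's theorem to the correspondence
that sends \((q,(y(s))_s)\) to
\[
 \Bigl(\operatorname*{arg\,max}_{q'\in\Delta}\;q'\cdot\E y(s)\Bigr)
 \times\prod_sD_s(q).
\]
At a fixed point, \(q'\cdot\E y(s)\le q\cdot\E y(s)\le1\) for all
\(q'\in\Delta\). Taking \(q'\) to be a vertex gives
\(\E y_{J,t}(s)\le G(t)\) for every ticket.

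\emph{Step 2: the mechanism.} Carry out Step~1 for each buyer. When a buyer
reports \(s\), draw one ticket for her in each block \(J\). With probability
\(y_{J,t}(s)\), it is a \emph{live} ticket \(t\). With the remaining
probability, it is a \emph{void} ticket, drawn in proportion to the unsold
supply \(G(t)-\E y_{J,t}\). For each block, run the benchmark on the drawn
tickets and keep only its assignment of that block. Deliver items only to
holders of live tickets, and charge nothing.

Under truthful reporting, the tickets in each block are independent across
buyers and have their prior laws. A buyer who reports \(r\) therefore obtains
exactly her value for the demand \(y(r)\). This demand is affordable, so
truthful reporting is optimal.

\emph{Step 3: utilities.} Let \(W(s,b)\) be type \(s\)'s largest value for a
demand that costs at most \(b\). She can reproduce her benchmark value by
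buying the ticket \((J,s)\) in every block, at cost \(c(s)=\sum_Jq_{J,s}\).
Hence
\begin{equation}
 g(s)=W(s,1),\qquad w(s)\le W(s,c(s)),\qquad \E c=1.
 \label{eq:market}
\end{equation}
Scaling this demand by \(\min\{1,1/c(s)\}\) makes it affordable, which proves
the lemma.
\end{proof}

\subsection{Additive values: choosing the weights}

We use Harris's inequality: two nondecreasing functions of independent real
random variables have nonnegative covariance \citep{Harris60}.

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Use singleton blocks and fix a buyer.

\emph{Step 1: the marginal value of a credit.} The ticket \((\{j\},t)\) is
worth \(s_jx_j(t)\). The least cost of obtaining item \(j\) with a given
probability is a convex, nondecreasing, piecewise linear function of that
probability. It vanishes at zero and does not depend on \(s\). The buyer thus
faces a fractional knapsack problem. Each linear piece \(e\) belongs to an
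item \(j(e)\) and has a length \(\ell_e\) and a slope \(k_e\ge0\). She takes
all the free pieces, and then buys the others in decreasing order of
\(s_{j(e)}/k_e\). Therefore
\[
 W(s,b)=V(s)+\int_0^bX_z(s)\,dz,
\]
where \(V(s)=\sum_{e:k_e=0}s_{j(e)}\ell_e\) and
\[
 X_z(s)=\inf\Bigl\{\lambda\ge0:
 \sum_{e:\,k_e>0,\ s_{j(e)}>\lambda k_e}k_e\ell_e\le z\Bigr\}.
\]
Both \(V\) and \(X_z\) are nondecreasing in \(s\), and \(X_z\) is
nonincreasing in \(z\).

Put \(\Lambda=X_1\) and \(H=\E\Lambda\). If \(H=0\), spending beyond one
credit is worthless on the support, so \(w\le g\) there and \(\mu=1\) works.
Assume \(H>0\).

\emph{Step 2: the weight.} Let \(\zeta(s)\) be the length of
\(\{z\in[0,1]:X_z(s)>H\}\). It is nondecreasing in \(s\). For
\(\zeta_0,\alpha_0\in[0,1]\), define
\[
 \alpha=\one_{\{\zeta<\zeta_0\}}+\alpha_0\one_{\{\zeta=\zeta_0\}},
 \qquad
 \mu=\begin{cases}
 H/\Lambda&\text{if }\Lambda>H,\\
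 1+\alpha\,(1-\Lambda/H)&\text{if }\Lambda\le H.
 \end{cases}
\]
The weight removed from the types with \(\Lambda>H\) is
\[
 \E(1-H/\Lambda)_+\le\E(\Lambda/H-1)_+=\E(1-\Lambda/H)_+.
\]
So \(\E\mu\le1\) when \(\alpha\equiv0\), and \(\E\mu\ge1\) when
\(\alpha\equiv1\). Raising \(\alpha\) continuously on one value of \(\zeta\)
after another, we can choose \(\zeta_0,\alpha_0\) with \(\E\mu=1\). The weight
is nonincreasing in \(s\) and lies in \([0,2]\). It satisfies
\(\mu\Lambda\le H\), because \((2-x)x\le1\).

\emph{Step 3: a bound for each unit of budget.} We claim that
\begin{equation}
 \E\max\{\mu X_z,H\}\le\E X_z
 \qquad\text{for all }z\in(0,1),\ z\ne\zeta_0.
 \label{eq:unit}
\end{equation}
Write \(X=X_z\), so that \(X\ge\Lambda\), and put
\[
 F=X-\max\{\mu X,H\}=\min\{(1-\mu)X,\ X-H\}.
\]

Suppose \(z>\zeta_0\). We show that \(F\ge\Lambda-H\), which has mean zero.
Clearly \(X-H\ge\Lambda-H\). If \(\Lambda>H\), then
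\((1-\mu)X\ge(1-\mu)\Lambda=\Lambda-H\). If \(\Lambda\le H\) and \(\alpha=0\),
then \((1-\mu)X=0\ge\Lambda-H\). If \(\Lambda\le H\) and \(\alpha>0\), then
\(\zeta\le\zeta_0<z\), so \(X\le H\) and
\((1-\mu)X\ge-(1-\Lambda/H)H=\Lambda-H\).

Suppose \(z<\zeta_0\). We show that \(F\ge(1-\mu)\max\{X,H\}\), which has
nonnegative mean by Harris's inequality. If \(X>H\), then \(\mu X\ge H\),
because either \(\mu\ge1\) or \(\mu\Lambda=H\). Hence \(F=(1-\mu)X\). If
\(X\le H\), then \(\zeta\le z<\zeta_0\), so \(\alpha=1\) and
\((1-\mu)H=\Lambda-H\le0\). Both \((1-\mu)X\) and \(X-H\) are at least this
number. This proves \eqref{eq:unit}.

\emph{Step 4: weighted value.} For \(z\ge1\) we have
\(\mu X_z\le\mu\Lambda\le H\). Thus, by \eqref{eq:market},
\[
 \mu w-Hc\le\mu V+\int_0^c(\mu X_z-H)\,dz
 \le\mu V+\int_0^1(\mu X_z-H)_+\,dz.
\]
Add \(H\) and take expectations. Harris's inequality gives
\(\E[\mu V]\le\E V\). With \(\E c=1\) and \eqref{eq:unit}, we obtain
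\[
 \E[\mu w]\le\E V+\int_0^1\E X_z\,dz=\E g.
\]

\emph{Step 5: the residual.} Let \(\Prb(U)=\pi\). Put
\(U'=U\cap\{\Lambda>H\}\) and \(p=\Prb(U')\le\pi\). Since
\(\E[\Lambda\one_{U'}]\le H\), Cauchy--Schwarz gives
\(\E[\one_{U'}H/\Lambda]\ge p^2\). Outside \(\{\Lambda>H\}\) we have
\(\mu\ge1\), so
\[
 \E[(1-\mu)\one_U]\le p-p^2.
\]
For \(\pi\le\frac12\), this is at most \(\pi(1-\pi)\le I(\pi)\). For
\(\frac12\le\pi\le\frac34\), it is at most \(\frac14\le I(\pi)\), since \(I\)
is concave with \(I(\frac12)=\frac5{16}\) and \(I(\frac34)=\frac{33}{128}\).
For \(\pi\ge\frac34\), we have \(\pi(1+\pi/2)\ge1\). Using \(\E\mu=1\) and
\(\mu\le2\),
\[
 \E[(1-\mu)\one_U]=\E[(\mu-1)\one_{U^c}]\le1-\pi\le I(\pi).\qedhere
\]
\end{proof}

\subsection{Budgets for the proportional rule}

\begin{proof}[Proof of Lemma~\ref{lem:budgets}]
If \(\E w_i=0\), set \(B_i=0\) and \(c_i^*=0\). Otherwise, choose \(B_i>0\) so
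that \(c_i^*=(\sqrt{w_i/B_i}-1)_+\) has mean one. This is possible by
continuity. At each type, \(c_i^*\) minimizes \(w_i/(1+c)+B_ic\) over
\(c\ge0\). At any equilibrium, the functions \(c_i\) in (F4) therefore satisfy
\[
 \E g_i\ge\E\frac{w_i}{1+c_i}\ge\E\frac{w_i}{1+c_i^*}+B_i-B_i\E c_i.
\]
Sum over the buyers with \(B_i>0\) and apply the last inequality in (F4).
\end{proof}

\section{Separate Selling and the Residual}
\label{sec:selling}

Throughout this section we fix a buyer and drop her index.

\subsection{Counting pivotal items}

Appendix~\ref{app:two-point} verifies the two-point inequality
\begin{equation}
 I(a)+I'(a)(b-a)\le\sqrt{I(b)^2+(b-a)^2}\qquad(0\le a\le b\le1).
 \label{eq:two-point}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
For a nondecreasing \(F:\mathcal S\to[0,1]\), write
\(\partial_jF(s)=F(s)-F(0,s_{-j})\). We prove by induction on \(m\) that
\begin{equation}
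 I(\E F)\le\E\sqrt{I(F)^2+\textstyle\sum_{j\le m}(\partial_jF)^2}.
 \label{eq:bobkov}
\end{equation}
For \(m=1\), apply \eqref{eq:two-point} with \(a=F(0)\) and \(b=F(s)\), and
take expectations. The left side becomes \(I(a)+I'(a)(\E F-a)\), which is at
least \(I(\E F)\) by concavity.

For \(m>1\), let \(\E'\) average over the first \(m-1\) signals. The case of
one coordinate, applied to \(\E'F\), gives
\[
 I(\E F)\le\E\sqrt{I(\E'F)^2+(\E'\partial_mF)^2}.
\]
Bound \(I(\E'F)\) by the induction hypothesis. Then move \(\E'\) outside the
square root, using convexity of the Euclidean norm. This proves
\eqref{eq:bobkov}.

Finally, take \(F=\one_{\{u>\tau\}}\), which is nondecreasing by (F1). Then
\(I(F)=0\) and \(\sum_j(\partial_jF)^2=P_\tau\).
\end{proof}

\subsection{Submodular values: taking the best offer}

One-sale separate selling collects a maximum of the differences
\(\delta_j\), not their sum. We therefore divide \(\rho\) into two parts. One
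part pays for utility directly. The other pays for the types at which many
items matter, using \(\sum_j\delta_j\le w\). Put
\[
 \gamma=\min\{1/5,\,1/c\},\qquad \mu=\rho-\gamma,\qquad
 \theta(r)=\begin{cases}
 1&0\le r\le\frac15,\\
 \frac65-r&\frac15\le r\le\frac12,\\
 1-\frac35r&\frac12\le r\le1.
 \end{cases}
\]
Appendix~\ref{app:estimates} proves the following two estimates.

\begin{lemma}[Two estimates]
\label{lem:estimates}
Let \(c\) and \(\rho\) be as in Lemma~\ref{lem:one-sale}.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item We have \(\mu\ge0\), and
 \(\E[(1-\mu)\one_U]\le\theta(\pi)I(\pi)\) for every event \(U\) of
 probability \(\pi\).
\item Let \(R\) be uniform on \([0,1]\) and let \(N\) take values in
 \(\{0,\dots,m\}\), with any joint law of \((R,N,c)\). Then
 \[
  \E\bigl[\theta(R)\sqrt N-\gamma N\bigr]\le1-e^{-\E N}.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one-sale}]
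Let \(R\) be the quantile of \(u(s)\), counted from the top, with ties broken
by independent randomness. Then \(R\) is uniform on \([0,1]\), and
\(u(s)>\tau\) implies \(R\le\pi_\tau\). Since \(\theta\) is nonincreasing,
\(\theta(\pi_\tau)\le\theta(R)\) whenever \(P_\tau(s)>0\).

For \(t>0\), let \(N_t(s)=\#\{j:\delta_j(s)\ge t\}\). For \(\tau<u(s)\) we
have \(P_\tau(s)=N_{u(s)-\tau}(s)\), and otherwise \(P_\tau(s)=0\). By
Lemma~\ref{lem:estimates}(a) and Lemma~\ref{lem:iso},
\[
 \E[(1-\mu)u]
 \le\int_0^\infty\theta(\pi_\tau)\,\E\sqrt{P_\tau}\,d\tau
 \le\int_0^\infty\E\bigl[\theta(R)\sqrt{N_t}\bigr]\,dt.
\]
By Lemma~\ref{lem:estimates}(b), the last integral is at most
\[
 \E\Bigl[\gamma\int_0^\infty N_t\,dt\Bigr]
 +\int_0^\infty\bigl(1-e^{-\E N_t}\bigr)\,dt.
\]
The first term is at most \(\E[\gamma w]\), because
\(\int N_t\,dt=\sum_j\delta_j\le w\). The second is at most \(T\), because
\[
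 \Prb\bigl(\max_j\delta_j^*\ge t\bigr)
 =1-\prod_j\bigl(1-\Prb(\delta_j\ge t)\bigr)\ge1-e^{-\E N_t}.
\]
Adding \(\E[\mu u]\le\E[\mu w]\) gives \(\E u\le\E[(\mu+\gamma)w]+T\).
\end{proof}

\section{Conclusions}

For additive buyers, no mechanism produces more consumer surplus than
artificial currency and separate selling produce in total, each acting alone.
The cost of having to choose between them is exactly a factor of \(2\) in the
worst case.

We have not determined the best factor for submodular buyers, which lies
between \(2\) and \(2.6\). The additive proof uses the fact that higher
signals make a credit more valuable. With substitutes this can fail, since a
high signal for a cheap item makes credits less useful. We also do not know
whether the proviso on null types can be dropped from the factor \(2\), or
whether the proportional rule has a factor below \(3\) for additive buyers.

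\appendix

\section{Elementary Estimates}

\subsection{The two-point inequality}
\label{app:two-point}

\begin{proof}[Proof of \eqref{eq:two-point}]
Put \(d=b-a\), \(M=(1+3b)/2\), and \(\kappa=M-d>0\). Taylor's formula for the
cubic \(I(x)=x-x^2/2-x^3/2\) gives \(I(a)+I'(a)d=I(b)+\kappa d^2\). After
squaring, it suffices to show that \(2I(b)\kappa+d^2\kappa^2\le1\). Since
\(d+\kappa=M\), two applications of the AM--GM inequality give
\[
 2I(b)\kappa+d^2\kappa^2
 \le\frac{M^2}4\,\kappa\Bigl(\frac{8I(b)}{M^2}+d\Bigr)
 \le\Bigl(\frac{M^2}4+\frac{2I(b)}M\Bigr)^2.
\]
The right side is at most \(1\), because
\[
 1-\frac{M^2}4-\frac{2I(b)}M=\frac{5(1-b)^2(3+b)}{16(1+3b)}\ge0.\qedhere
\]
\end{proof}

\subsection{The estimates for submodular values}
\label{app:estimates}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}(a)]
We have \(\gamma\le\min\{1,1/c\}\) and \((1+c)\gamma\le\frac65\). Hence
\(\gamma\le\frac58\rho\) and \(\mu\ge\frac38\rho\ge0\) for both choices of
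\(\rho\). Both choices also satisfy
\begin{equation}
 \E[\rho\one_U]\ge\tfrac85\pi^2\quad(\pi\le\tfrac12),
 \qquad
 \E[\rho\one_U]\ge\frac{12\pi^2}{5(1+\pi)}\quad(\pi\ge\tfrac12).
 \label{eq:rho}
\end{equation}
For \(\rho=\frac{12}{5(1+c)}\), Cauchy--Schwarz gives the second bound for all
\(\pi\), and this implies the first. For the other choice, use
\(\min\{1,1/c\}\ge2p-p^2c\) with \(p=\min\{\pi,\frac12\}\). This gives the
first bound directly. For \(\pi\ge\frac12\), it gives
\(\frac85(\pi-\frac14)\), which exceeds the second bound by
\(2(2\pi-1)(1-\pi)/(5(1+\pi))\ge0\).

Apply \eqref{eq:rho}, using \(\mu\ge\frac38\rho\) when \(\pi\le\frac15\) and
\(\mu\ge\rho-\frac15\) otherwise. On the three intervals that define
\(\theta\), we find that \(\E[(1-\mu)\one_U]\) is at most
\[
 \pi-\tfrac35\pi^2,\qquad
 \tfrac65\pi-\tfrac85\pi^2,\qquad
 \frac{6\pi(1-\pi)}{5(1+\pi)},
\]
respectively. Subtracting these from \(\theta(\pi)I(\pi)\) leaves
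\[
 \frac{\pi^2(1-5\pi)}{10},\qquad
 \frac{\pi^3(5\pi-1)}{10},\qquad
 \frac{\pi(1-\pi)^2(3\pi^2+7\pi-2)}{10(1+\pi)}.
\]
Each is nonnegative on its interval.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimates}(b)]
Write \(\theta=\theta(R)\), \(\lambda=\E N\), and
\(L=\E[\theta\sqrt N-\gamma N]\). For \(0\le a\le\frac15\),
\begin{equation}
 (a-\gamma)_+=(a-1/c)_+\le a^2c/4.
 \label{eq:gamma}
\end{equation}

\emph{Small \(\lambda\).} Fix \(d\in[0,\frac12]\), and put \(x=1-d\) and
\(a=\min\{d,\frac15\}\). We have \(\sqrt N\le(N+1)/2\) and
\(\gamma+x\ge\theta/2\). Treating \(N=0\) and \(N\ge1\) separately gives
\[
 \theta\sqrt N-(\gamma+x)N\le(\theta-\gamma-x)_+
 \le(\theta-x-a)_++(a-\gamma)_+.
\]
The first term on the right vanishes when \(R\ge\frac12\), and integration
shows that its mean is \((d^2-a^2)/2\). By \eqref{eq:gamma}, the second has
mean at most \(a^2/4\). Hence \(L\le(1-d)\lambda+d^2/2\).

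For \(\lambda\le\frac12\), take \(d=\lambda\) to get
\(L\le\lambda-\lambda^2/2\le1-e^{-\lambda}\). Taking \(d=\frac12\) gives
\(L\le\lambda/2+\frac18\). This line lies below the concave function
\(1-e^{-\lambda}\) at \(\lambda=\frac12\) and at \(\lambda=1\), and hence
between these points.

\emph{Large \(\lambda\).} For \(x\ge0\), maximizing over real \(N\ge0\) gives
\[
 L\le x\lambda+\E\frac{\theta^2}{4(\gamma+x)}.
\]
We have \(\theta\le1\) and \(\E\theta^2=0.2+0.219+0.155=0.574\). For
\(x=\frac18\), inequality \eqref{eq:gamma} yields
\[
 \frac1{\gamma+\frac18}\le\frac{40}{13}+\frac{320}{13}\Bigl(\frac15-\gamma\Bigr)
 \le\frac{40+3.2\,c}{13}.
\]
Thus \(L\le\lambda/8+0.504\). This line takes the value \(0.629<1-e^{-1}\) at
\(\lambda=1\), and \(0.9415<1-e^{-3.5}\) at \(\lambda=3.5\). It therefore
settles \(1\le\lambda\le3.5\). Finally, take \(x=0\) and use
\(1/\gamma\le5+c\). Then
\[
 L\le(5\cdot0.574+1)/4=0.9675<1-e^{-3.5},
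\]
which settles \(\lambda\ge3.5\).
\end{proof}

\section{Implementation at Every Equilibrium}
\label{app:equilibria}

We adapt the construction of \citet{AM92}, replacing fines by a small chance
of receiving all the items.

\begin{proof}[Proof of Theorem~\ref{thm:equilibria}]
Let \(\mathcal M\) be a payment-free BIC mechanism that attains \(\AC\). Call
two supported types of a buyer equivalent if their valuations are positive
multiples of each other. Equivalent types rank reports identically, so each is
indifferent between her own report and the other's. Redrawing each report from
the prior within its class thus preserves utilities and incentive
compatibility. We may therefore take the reports in \(\mathcal M\) to be
classes.

\emph{Step 1: the mechanism.} For a non-null class \(r\), let \(L_i(r)\) be
the lottery that gives each nonempty bundle \(A\) with probability
\(2^{-m}v_i(r,A)/\|v_i(r,\cdot)\|_2\), and nothing otherwise. For the null
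class it gives nothing. By Cauchy--Schwarz, each non-null supported type
strictly prefers the lottery of her own class. Let \(\beta>0\) be a lower
bound on her loss from any other class, uniformly over buyers and types. Let
\(\bar v\) bound all values. Put \(\eta=\varepsilon/2\). Choose
\(\xi\in(0,\eta)\) with \(\xi\bar v<\eta\beta\), and an integer \(K>2n/\xi\).

A message is a sequence of classes \((r_i^0,r_i^1,\dots,r_i^K)\). Give each
buyer one credit, and partition her bids into nonempty Borel sets, one for
each message. If her null type is supported, let the zero bid stand for its
truthful message. Consider the least round \(k\) in which some buyer has
\(r^k\ne r^0\), if there is one. The buyers who do so in that round are
\emph{first deviators}. The outcome is determined as follows.
\begin{itemize}[itemsep=1pt]
\item With probability \(\eta\), a uniformly chosen buyer \(i\) receives
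 \(L_i(r_i^0)\).
\item With probability \(\xi\), a uniformly chosen buyer receives all the
 items, unless she is a first deviator. We call this the \emph{prize}.
\item Otherwise, \(\mathcal M\) is run on the reports of a uniformly chosen
 round \(k\in\{1,\dots,K\}\).
\end{itemize}

\emph{Step 2: truthful play is an equilibrium.} For a non-null supported type,
correcting a false \(r_i^0\) gains at least \(\eta\beta/n\) in the first
branch and loses at most \(\xi\bar v/n\) in the second. So she always reports
\(r_i^0\) truthfully. Against truthful opponents, a lie in a later round gains
nothing in \(\mathcal M\) and forfeits the prize. Truthful play, completed by
best responses at types of probability zero, is thus an admissible
equilibrium. Its surplus is at least \((1-\eta-\xi)\AC\ge(1-\varepsilon)\AC\).

\emph{Step 3: every admissible equilibrium is truthful.} Fix an admissible
equilibrium. Supported null types are truthful throughout, and all supported
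types are truthful in round \(0\). Suppose that someone lies with positive
probability, and let \(k\) be the earliest round in which this happens. Take a
supported type \(s_i\) and an optimal message for her that lies in round
\(k\). This message never wins the prize. Put \(v=v_i(s_i,[m])>0\).

If no other buyer lies with positive probability, the truthful message does at
least as well in \(\mathcal M\) and also earns the prize. This is a
contradiction. Otherwise, let \(k'\ge k\) be the first round in which some
other buyer lies with positive probability. Let \(p>0\) be the probability
that at least one of them lies in that round. Change buyer \(i\)'s reports to
the truth in all rounds up to and including \(k'\).

By incentive compatibility, she loses nothing in the rounds before \(k'\). In
round \(k'\), the law of the others' reports is within total variation
distance \(p\) of the truthful law, so she loses at most \(2pv/K\). She is no
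longer a first deviator when another buyer lies in round \(k'\), so she gains
at least \(\xi pv/n\) from the prize. Since \(K>2n/\xi\), the change is
strictly profitable, which is again a contradiction.
\end{proof}

\end{document}
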